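\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{On the Decidability of Presburger Arithmetic\\ Expanded with Arbitrarily Many Power Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_1,\ldots,\alpha_k>1$ be integers such that $1/\log\alpha_1,\ldots,1/\log\alpha_k$ are linearly independent over $\Q$. We prove that the existential fragment of the theory of $\langle\Z;0,1,<,+,\alpha_1^\N,\ldots,\alpha_k^\N\rangle$ is decidable. If the bases are also multiplicatively independent, the same holds for the ordered real field expanded with $\alpha_1^\Z,\ldots,\alpha_k^\Z$. For every $k$, these hypotheses hold for a density-one set of tuples. They also hold for $(2,3,p)$ for every prime $p>3$ with at most one exception. Under Schanuel's conjecture, the first result covers all tuples of bases. The algorithms are not uniform in the bases: each uses finitely many integer constants whose existence we prove but whose values we do not determine.
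\end{abstract}

\section{Introduction}

Presburger arithmetic remains decidable when it is expanded with the set $\alpha^\N=\{\alpha^n:n\in\N\}$ of powers of one integer~\cite{buchi,semenov}. With two multiplicatively independent bases the full theory is undecidable, by a theorem of Hieronymi and Schulz~\cite{HS}. Karimov, Luca, Nieuwveld, Ouaknine and Worrell~\cite{KLNOW} showed that the \emph{existential} fragment is nevertheless decidable for any two bases. Building on their work, Hieronymi, Reitmeir and Wang~\cite{HRW} axiomatised the universal theory for any set of pairwise independent bases, and showed that the axioms are computable when there are two. Nieuwveld~\cite{nieuwveld} extended the decision procedure to B\"uchi arithmetic in two coprime bases.

There are two reasons why these procedures stop at two bases. First, they rely on Baker's theorem, which controls cancellation between two dominant terms. Already in $2^a+3^b-5^c=d$ three terms can compete. The Subspace Theorem then gives finiteness, but no method for finding the solutions. Second, they treat inequalities using the density of the ratios $\alpha^m/\beta^n$. The analogue for $k$ bases holds under the following condition.

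We call a tuple of integers $\alpha_1,\ldots,\alpha_k>1$ \emph{admissible} if $1/\log\alpha_1,\ldots,1/\log\alpha_k$ are linearly independent over $\Q$. This condition appears in work of Berth\'e et al.\ on monadic theories~\cite{MSO}, and it is suggested in~\cite{HRW} as the likely hypothesis for handling inequalities in more than two bases.

\medskip\noindent\textbf{Our principal result lifts the restriction on the number of bases.}

\begin{theorem}\label{thm:pa}
For every admissible tuple $\alpha_1,\ldots,\alpha_k$, the existential fragment of the theory of $\langle\Z;0,1,<,+,\alpha_1^\N,\ldots,\alpha_k^\N\rangle$ is decidable.
\end{theorem}

We can also allow arbitrary \emph{polynomial} constraints on the powers. The real field with one predicate $\alpha^\Z$ has a decidable theory~\cite{vdD}; see~\cite{GM} for its existential fragment. With two independent predicates it defines the integers~\cite{hieronymi}, so its full theory is undecidable.

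\begin{theorem}\label{thm:real}
For every admissible and multiplicatively independent tuple $\alpha_1,\ldots,\alpha_k$, the existential fragment of the theory of $\langle\R;0,1,<,+,\cdot,\alpha_1^\Z,\ldots,\alpha_k^\Z\rangle$ is decidable.
\end{theorem}

Known results in transcendence theory show that the hypotheses are rarely violated.

\begin{theorem}\label{thm:scope}\leavevmode
\begin{enumerate}
\item[(a)] All but at most $kX^{k-1}(1+\log_2X)^{k^2}$ tuples in $\{2,\ldots,X\}^k$ are admissible and multiplicatively independent.
\item[(b)] If $p_1,\ldots,p_k$ is an admissible tuple of primes, then so is $p_1,\ldots,p_k,p$ for every other prime $p$, with at most $(k-1)^2$ exceptions.
\item[(c)] The conclusion of Theorem~\ref{thm:pa} holds for all integers $\alpha_1,\ldots,\alpha_k>1$ that generate a multiplicative group of rank at most two. Under Schanuel's conjecture it holds for all integers $\alpha_1,\ldots,\alpha_k>1$.
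\end{enumerate}
\end{theorem}

Thus, unconditionally, the existential fragment of Presburger arithmetic is decidable with the bases $2,3,6,12$, with the bases $2,3,p$ for all primes $p$ but at most one, and with suitable sets of primes of any finite size.

Two limitations should be stated. We cannot prove that the particular triple $(2,3,5)$ is admissible; this is a special case of the four exponentials conjecture. Also, unlike the algorithm of~\cite{KLNOW}, ours is not uniform in the bases. For each tuple we prove that a single algorithm decides all existential sentences, but it contains finitely many constants that we do not know how to find.

In place of Baker's theorem we use a lower bound for sums of $S$-units that is computable in the number of terms (Theorem~\ref{thm:bound}). Without computability, such bounds are classical consequences of the Subspace Theorem~\cite{evertse,vdPS,RV}. We know of no published source for the computable form, so we prove it in full. The proof follows the method of Thue, Siegel and Roth. It borrows from Vojta and Faltings~\cite{vojta,faltings} the idea of using only monomials that have small height at the points in question, and its zero estimate is a weak form of Faltings' product theorem. The use of exceptionally good approximations to bound all the others is the Thue--Siegel principle; see Bombieri~\cite{bombieri}.

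\section{Mathematical background}

\subsection{Logical theories}

The existential fragment of the theory of a structure is \emph{decidable} if some algorithm determines the truth of every sentence $\exists\mathbf{x}\colon\varphi$ with $\varphi$ quantifier-free. We use effective quantifier elimination for Presburger arithmetic (with congruences) and for the ordered real field.

Fix bases $\alpha_1,\ldots,\alpha_k$. Our variables $y_1,\ldots,y_l$ come with a map $\iota\colon\{1,\ldots,l\}\to\{1,\ldots,k\}$, and we call $\alpha_{\iota(j)}$ the \emph{base} of $y_j$. A \emph{power point} is a vector $y$ with $y_j\in\alpha_{\iota(j)}^\Z$ for all $j$. For $t\in\R_{>0}^k$ and $w\in\Z^l$ we write
\[
t^w\circ y=\bigl(t_{\iota(j)}^{w_j}\,y_j\bigr)_{j=1}^l,\qquad t\circ y=\bigl(t_{\iota(j)}\,y_j\bigr)_{j=1}^l .
\]
We also put $\U_\eps=\{t\in\R^k: t_i>1/\eps\text{ and }|t_i/t_1-1|<\eps\text{ for all }i\}$.

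\subsection{Number theory}

A \emph{place} $v$ is $\infty$ or a prime, and $|\cdot|_v$ is the usual absolute value, extended to an algebraic closure of $\Q_v$. We write $\nu_p$ for the $p$-adic valuation. For a finite set $S$ of primes, $\Gamma_S$ is the multiplicative group generated by $S$.

The \emph{height} of $a/b\ne0$ in lowest terms is $h(a/b)=\log\max(|a|,|b|)$. We have $h(cc')\le h(c)+h(c')$ and $h(c^n)=|n|h(c)$. The height of a non-zero sum of $r$ terms is at most $\log r$ plus the sum of their heights. At every place, $e^{-h(c)}\le|c|_v\le e^{h(c)}$. If $\beta_1,\ldots,\beta_r$ are multiplicatively independent integers, then considering valuations gives a computable $c>0$ with
\begin{equation}\label{eq:indep}
h(\beta_1^{n_1}\cdots\beta_r^{n_r})\ge c\max_i|n_i|\qquad\text{for all }n_1,\ldots,n_r\in\Z.
\end{equation}

For a Laurent polynomial $P$ over $\Q$, let $h(P)$ be the largest height of a non-zero coefficient, and let $\|P\|$ be the sum of the absolute values of the coefficients. We need two standard facts~\cite[Sections 1.6 and 2.9]{BG}.
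\begin{itemize}
\item \emph{Gelfond's inequality.} If $F=F_1\cdots F_r\ne0$ is a factorisation into integer polynomials in $n$ variables, and all partial degrees of $F$ are at most $d$, then $\prod_j\|F_j\|\le2^{nd}\|F\|$.
\item \emph{Siegel's lemma.} A system of at most $n/2$ homogeneous linear equations in $n\ge1$ unknowns, with integer coefficients bounded by $A\ge1$, has a non-zero integer solution with entries bounded by $nA$.
\end{itemize}

Admissibility enters only through the next lemma.

\begin{lemma}\label{lem:kronecker}
Let the bases be admissible. For all $t\in\R_{>0}^k$ and $\eps>0$ there is $a\in\alpha_1^\N\times\cdots\times\alpha_k^\N$ such that $a/t\in\U_\eps$, the quotient being taken coordinatewise.
\end{lemma}
\begin{proof}
By Kronecker's theorem~\cite[Theorem 444]{HW}, there are arbitrarily large $\rho\in\R$ for which all the numbers $(\rho+\log t_i)/\log\alpha_i$ are as close as we wish to integers $n_i$. Take $a_i=\alpha_i^{n_i}$.
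\end{proof}

\begin{lemma}[Gap Lemma]\label{lem:gap}
Let $g\colon\N\to\N$ satisfy $g(L)\ge2L$, and let $L_0\ge2$, $T>0$ and $a_1,\ldots,a_r\ge0$. There is $L\in\{L_0,g(L_0),\ldots,g^r(L_0)\}$ such that each $a_i$ is either \emph{small}, meaning $a_i\le T/g(L)$, or \emph{large}, meaning $a_i>T/L$.
\end{lemma}
\begin{proof}
The $r+1$ intervals $(T/g(L),T/L]$ are disjoint, so one of them contains no $a_i$.
\end{proof}

\section{Overview of the results}

In Section~\ref{sec:reduce} we reduce Theorems~\ref{thm:pa} and~\ref{thm:real} to the following problems.

\begin{problem}\label{prob:linear}
Given $D\ge1$, a map $\iota$, and a system of affine equations and strict affine inequalities over $\Z$, decide whether it has a solution with $y_j\in(\alpha_{\iota(j)}^D)^\N$ for all $j$.
\end{problem}

\begin{problem}\label{prob:poly}
Given $\iota$ and a Boolean combination $\Phi$ of sign conditions on polynomials in $\Z[y_1,\ldots,y_l]$, decide whether some power point satisfies $\Phi$.
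\end{problem}

Both require us to rule out strong cancellation in a sum of unrelated powers. We formalise such cancellation as follows.

\begin{definition}\label{def:approx}
Fix a finite set $S$ of primes and a place $v$. An \emph{$N$-approximation} over $S$ at $v$ is a triple $(P,x,T)$, where $P\ne0$ is a Laurent polynomial over $\Q$ in $n\le N$ variables with exponents in $[-N,N]$, $x\in\Gamma_S^n$, and $T$ is a positive integer, such that
\begin{enumerate}
\item[(A1)] $h(x_j)\le NT$ for all $j$;
\item[(A2)] $h(x^{\lambda-\mu})\ge T/N$ for all distinct $\lambda,\mu$ in the support of $P$;
\item[(A3)] $|P(x)|_v\le e^{-T/N}\max_\lambda|x^\lambda|_v$, with $\lambda$ ranging over the support of $P$.
\end{enumerate}
Its \emph{quality} is $T/(1+h(P))$. It is \emph{exact} if $P(x)=0$.
\end{definition}

An $N$-approximation is an $N'$-approximation for every $N'\ge N$, and its quality is at most $T$.

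\begin{theorem}\label{thm:bound}
For all $S$ and $v$ there is a computable function $B\colon\N\to\N$ such that every $N$-approximation over $S$ at $v$ has quality less than $B(N)$.
\end{theorem}

Formulas contain sums of unbounded length, so it is essential that $B$ be computable as a function of $N$. In Section~\ref{sec:bound} we show that there cannot be $|S|+1$ approximations of very high quality at widely separated scales. The number $|S|+1$ does not depend on $N$. Hence there is a largest number of such approximations that occurs for infinitely many $N$. An algorithm that knows this number can search for that many approximations, and they bound all the others.

Problem~\ref{prob:linear} is solved in Section~\ref{sec:linear}. Equations allow us to eliminate a variable. For strict inequalities, we show that the variables in the support of a suitable generator of the solution cone can be treated as real unknowns.

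For Problem~\ref{prob:poly}, solved in Section~\ref{sec:poly}, the key notion is the following.

\begin{definition}
A point $y\in\R_{>0}^l$ \emph{escapes along} $w\in\Z^l$ if there is $\eps>0$ such that $t^w\circ y$ satisfies $\Phi$ for all $t\in\U_\eps$.
\end{definition}

We prove that every sufficiently large solution escapes along one of finitely many directions. Escaping is a semialgebraic condition. By Lemma~\ref{lem:kronecker}, it allows us to replace a power variable by a real variable, which quantifier elimination then removes.

\begin{example}
Take the bases $2,3,5$, and let $\Phi$ say that $y_1,y_2,y_3\ge1$ and $(y_1+y_2-y_3)^2<y_1$. No point escapes along a direction $w\ne0$. Indeed, $w$ would have to be non-negative, and along a generic ray in $\U_\eps$ the square would grow with degree $2\max_j w_j>w_1$. So our procedure must in particular bound the solutions of $|2^a+3^b-5^c|<2^{a/2}$. This is why we need (A3), and not just the equation $P(x)=0$.
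\end{example}

Finally, Theorem~\ref{thm:scope} is proved in Section~\ref{sec:scope}.

\section{From formulas to systems of inequalities}\label{sec:reduce}

The following reduction is essentially that of~\cite[Section 4]{KLNOW}.

\begin{lemma}\label{lem:reduce}
The existential fragments in Theorems~\ref{thm:pa} and~\ref{thm:real} reduce to Problems~\ref{prob:linear} and~\ref{prob:poly}, respectively.
\end{lemma}
\begin{proof}
Over $\Z$, the statement $z\notin\alpha^\N$ is equivalent to $z<1\lor\exists y\in\alpha^\N\colon y<z<\alpha y$. Over $\R$, the statement $z\notin\alpha^\Z$ is equivalent to $z\le0\lor\exists y\in\alpha^\Z\colon y<z<\alpha y$. So we may assume that the predicates occur only positively. Introduce a fresh variable for each occurrence, pass to disjunctive normal form, and eliminate all other variables. Over $\R$ this gives instances of Problem~\ref{prob:poly}.

Over $\Z$ it gives systems of affine equations, strict inequalities, and congruences modulo some $Q$. Compute $D\ge1$ such that $\alpha_i^{n+D}\equiv\alpha_i^n\pmod Q$ for all $i$ and all $n\ge D$. A power of $\alpha_i$ either has exponent less than $D$, or equals $\alpha_i^cy$ with $D\le c<2D$ and $y\in(\alpha_i^D)^\N$. After splitting into these cases, every congruence has a constant truth value.
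\end{proof}

\section{Bounding approximations}\label{sec:bound}

We now prove Theorem~\ref{thm:bound}. Write $\mathsf{I}(S,v)$ for its assertion, and $\mathsf{E}(S)$ for the same assertion restricted to exact approximations. We will show that $\mathsf{E}(S)$ implies $\mathsf{I}(S,v)$ for every $v$, and that $\mathsf{I}(S,p)$ implies $\mathsf{E}(S\cup\{p\})$.

\subsection{A zero estimate}

Consider variables divided into blocks, where each variable $Z$ in block $i$ has a positive integer weight $d_Z=d_i$. For a multi-index $\tau$ put $|\tau|=\sum_Z\tau_Z/d_Z$, and for a point $x$ put
\[
\ord_xF=\min\{|\tau|:\partial^\tau F(x)\ne0\}.
\]
Then $\ord_x$ is a valuation, and $\ord_x\partial^\tau F\ge\ord_xF-|\tau|$.

\begin{lemma}\label{lem:zero}
Given $n\in\N$ and a rational $0<\sigma\le1$, we can compute $C$ with the following property. Suppose there are at most $n$ variables, that $d_i\ge Cd_{i+1}$ for all $i$, and that $H\ge d_1$. Let $F\ne0$ be an integer polynomial and $x$ a rational point such that
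\[
\deg_ZF\le d_Z\ \text{ for all }Z,\qquad\log\|F\|\le H,\qquad\ord_xF\ge\sigma.
\]
Then, for some $i$, there is an integer polynomial $G\ne0$ in the variables of block $i$ that vanishes at $x$, has partial degrees at most $C$, and satisfies $\log\|G\|\le CH/d_i$.
\end{lemma}
\begin{proof}
We use induction on $n$, discarding empty blocks. For $n=0$ there is nothing to prove, since a non-zero constant has order $0$. Let $X$ be a variable of the first block, let $Y$ denote the other variables, and put $d=d_1$. By Gelfond's inequality, every factor of $F$ has $\log\|\cdot\|\le(n+1)H$.

Write $F=F_0F_1F_2$, where $F_0\in\Z[Y]$, every irreducible factor of $F_1F_2$ involves $X$, every irreducible factor of $F_1$ vanishes at $x$, and $F_2(x)\ne0$. If $\ord_xF_0\ge\sigma/2$, we apply the induction hypothesis to $F_0$. So assume that $\ord_xF_1\ge\sigma/2$.

Suppose that an irreducible factor $G$ of $F_1$ has multiplicity greater than $\sigma d/4$. Then $\deg_ZG<4d_Z/(\sigma d)$ for all $Z$. If $C\ge4/\sigma$, this shows that $G$ involves only the first block and has partial degrees at most $C$. Gelfond's inequality gives $\log\|G\|\le4(n+1)H/(\sigma d)$, and we are done.

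Suppose instead that all multiplicities are at most $u=\lfloor\sigma d/4\rfloor$. An irreducible factor of multiplicity $j$ does not divide $\partial_X^jF_1$. Hence the vectors $(t_1,\ldots,t_u)$ for which it divides
\[
F_1'=\sum_{j=1}^{u}t_j\,\partial_X^jF_1/j!
\]
lie in a hyperplane. There are at most $d$ factors, so some choice of $t_j\in\{0,\ldots,d\}$ makes $F_1'$ coprime to $F_1$. We have $\ord_xF_1'\ge\sigma/4$ and $\log\|F_1'\|\le\log(d2^d\|F_1\|)\le(n+3)H$.

Let $F^*\in\Z[Y]$ be the resultant of $F_1$ and $F_1'$ with respect to $X$. It is non-zero, and it is the determinant of a Sylvester matrix of size $r$, with $1\le r\le2d$. Hence $\deg_ZF^*\le rd_Z$ and $\log\|F^*\|\le r(n+3)H$. The resultant is unchanged if we expand both polynomials in powers of $X-x_X$. After doing so, every entry in the column belonging to $(X-x_X)^j$ has order at least $\max(0,\sigma/4-j/d)$. These bounds are non-increasing in $j$, so
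\[
\ord_xF^*\ge\sum_{j<r}\max\Bigl(0,\frac\sigma4-\frac jd\Bigr)\ge\frac r{2d}\sum_{j<2d}\max\Bigl(0,\frac\sigma4-\frac jd\Bigr)\ge\frac{r\sigma^2}{64}.
\]
Apply the induction hypothesis to $F^*$ with weights $rd_i$, order $\sigma^2/64$, and bound $r(n+3)H$. The factor $r$ cancels in the resulting estimate for $\|G\|$.
\end{proof}

\subsection{Chains of approximations}

Fix $S$ and $v$, and put $s=|S|$ and $m=s+1$. An \emph{$(N,K)$-chain} is a finite sequence of $N$-approximations $(P_i,x_i,T_i)$, each of quality at least $K$, with $T_{i+1}\ge KT_i$. Its members satisfy $T_i\ge K$ and $1+h(P_i)\le T_i/K$. If $K>N$, then every $P_i$ has at least two terms: for a single term, (A3) would give $h(P_i)\ge T_i/N$.

\begin{lemma}\label{lem:relation}
Given $N$, we can compute $C$ with the following property. For every $(N,K)$-chain of length $m$ with $K\ge C$, there are an index $i$ and a Laurent polynomial $G\ne0$ with exponents in $[-C,C]$ such that $G(x_i)=0$ and $h(G)\le CT_i/K$.
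\end{lemma}
\begin{proof}
All implied constants, and the positive rationals $c,c_1,c_2$ below, are computable from $N$. They do not depend on $K$ or on the parameters $R,D$ introduced later. We assume throughout that $K$ is sufficiently large in terms of $N$.

\emph{Step 1: Normalisation.} Consider one member $(P,x,T)$ of the chain, in $n$ variables. Substitute $X_1=X$ and $X_j=Y_jX^{(2N+1)^{j-1}}$ for $j\ge2$, and transform $x$ so that the values of the monomials are unchanged. This is an automorphism of the ring of Laurent polynomials, so it suffices to find $G$ in the new coordinates. Distinct monomials of $P$ now have distinct degrees in $X$. After multiplying by a monomial and a common denominator, we have
\[
P=aX^\delta+\sum_{j<\delta}a_jY^{\mu_j}X^j,\qquad a\in\Z\setminus\{0\},\quad a_j\in\Z,
\]
where $1\le\delta=O(1)$, $\mu_j=O(1)$, and $\log\|P\|=O(T/K)$. The coordinates of $x$ have height $O(T)$.

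\emph{Step 2: A nearby zero.} Let $f(t)$ be the value of $P$ at the point obtained from $x$ by multiplying its $X$-coordinate by $t$. By (A3), $|f(1)|_v$ is at most $e^{-T/N+O(T/K)}$ times the largest absolute value of a coefficient of $f$. If $f$ has leading coefficient $f_\delta$ and roots $t_1,\ldots,t_\delta$, that largest value is at most $2^\delta|f_\delta|_v\prod_j\max(1,|t_j|_v)$. Hence some root $t$ satisfies
\[
|t-1|_v\le e^{-T/(2N\delta)}\max(1,|t|_v).
\]
As $T\ge K$ is large, we get $1/2\le|t|_v\le2$ and $|t^{-1}-1|_v\le e^{-cT}$.

Do this for every member of the chain, regarding the variables of $P_i$ as block $i$, of size $n_i$. From now on write $x=(x_1,\ldots,x_m)$. We obtain a common zero $\xi$ of $P_1,\ldots,P_m$ such that, for each variable $Z$ of block $i$,
\begin{equation}\label{eq:near}
x_Z=\xi_Z(1+\eps_Z),\qquad|\eps_Z|_v\le e^{-cT_i},\qquad|\xi_Z|_v\le2|x_Z|_v .
\end{equation}

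\emph{Step 3: Choice of monomials.} Let $R\ge1$ be an integer and $c_1\le1$, both to be fixed below, and put
\[
\eta=R^{-m},\qquad\sigma=c_1R^{-s}=c_1R\eta .
\]
Choose a positive integer $D$ such that $\eta D$, all $d_i=D/T_i$, and all $\sigma d_i$ are integers. Give block $i$ the weight $d_i$. Then $d_i\ge Kd_{i+1}$ and $\sum_Zd_Z=O(D/K)$.

There are $\Delta=\prod_id_i^{n_i}$ exponent vectors $\lambda$ with $0\le\lambda_Z<d_Z$ for all $Z$. For each of them, $(\nu_p(x^\lambda))_{p\in S}$ lies in a fixed cube of side $O(D)$ in $\R^s$. Divide this cube into $O(\eta^{-s})$ cubes of side $\eta D$. We find a set $\Lambda$ of at least $c_2\eta^s\Delta$ exponent vectors, and $\lambda_0\in\Lambda$, such that
\begin{equation}\label{eq:box}
|\nu_p(x^{\lambda-\lambda_0})|\le\eta D\qquad\text{for all }\lambda\in\Lambda,\ p\in S.
\end{equation}

\emph{Step 4: The auxiliary polynomial.} For block $i$, the elements $Y^\mu X^uP_i^j$ with $\mu\in\Z^{n_i-1}$, $0\le u<\delta$ and $j\ge0$ form a $\Q$-basis of $\Q[Y^{\pm1}][X]$. Multiplying one of them by $aX$ gives an integer combination of basis elements. Its coefficients have total absolute value at most $\|P_i\|$, and $\mu$ changes by $O(1)$. Consequently, if a monomial has exponents in $[0,d_i)$, then $a^{d_i}$ times that monomial has integer coordinates bounded by $\|P_i\|^{d_i}$, and only basis elements with $\mu=O(d_i)$ occur. Of these basis elements, $O(\sigma d_i^{n_i})$ have $j<\sigma d_i$.

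Products of basis elements, one from each block, form a basis of the ring in all the variables. We seek $F=\sum_{\lambda\in\Lambda}f_\lambda Z^\lambda$ whose coordinates vanish on every product with $j_i<\sigma d_i$ for all $i$. This is a system of $O(\sigma^m\Delta)=O(c_1^m\eta^s\Delta)$ linear equations in the $f_\lambda$. Their integer coefficients are bounded by $\prod_i\|P_i\|^{d_i}=e^{O(D/K)}$. Fix $c_1$ so small that there are at most $|\Lambda|/2$ equations. Since $\log\Delta=O(D/K)$, Siegel's lemma gives an integer polynomial $F\ne0$ with $\log\|F\|=O(D/K)$. Every basis element occurring in $F$ is divisible by some $P_i^{\sigma d_i}$, so $\ord_\xi F\ge\sigma$.

\emph{Step 5: Vanishing at $x$.} Let $|\tau|<\sigma/2$, and put
\[
\theta=x^{\tau-\lambda_0}\,\frac{\partial^\tau F(x)}{\tau!}=\sum_{\lambda\in\Lambda}f_\lambda\binom\lambda\tau x^{\lambda-\lambda_0},\qquad\Pi=\prod_{p\in S}p^{\eta D}.
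\]
By~\eqref{eq:box}, $\Pi\theta$ is an integer of absolute value at most $\|F\|\,2^{\sum d_Z}\Pi^2$. So either $\theta=0$ or
\begin{equation}\label{eq:liouville}
|\theta|_v\ge e^{-O(\eta D+D/K)}.
\end{equation}
On the other hand, expanding $x^\lambda=\xi^\lambda(1+\eps)^\lambda$ gives
\[
\theta=\sum_\kappa\eps^\kappa\sum_{\lambda\in\Lambda}f_\lambda\binom\lambda\tau\binom\lambda\kappa\xi^\lambda x^{-\lambda_0}.
\]
As a polynomial in $\lambda$, the product $\binom\lambda\tau\binom\lambda\kappa$ is a linear combination of the $\binom\lambda\rho$ with $\rho\le\tau+\kappa$. The inner sum is thus a combination of the corresponding derivatives $\partial^\rho F(\xi)$, and it vanishes unless $|\kappa|>\sigma/2$. For such $\kappa$, \eqref{eq:near} gives $|\eps^\kappa|_v\le e^{-cD|\kappa|}\le e^{-c\sigma D/2}$. Also $|\xi^\lambda x^{-\lambda_0}|_v\le2^{\sum d_Z}\Pi$. Therefore
\[
|\theta|_v\le e^{-c\sigma D/2}\,\|F\|\,8^{\sum d_Z}\,\Pi\le e^{-cc_1R\eta D/2+O(\eta D+D/K)}.
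\]
Fix $R$ sufficiently large in terms of $N$, and require $K\ge1/\eta$. Then this bound is incompatible with~\eqref{eq:liouville}, so $\theta=0$. Hence $\ord_xF\ge\sigma/2$.

Now $\sigma$ depends only on $N$. Apply Lemma~\ref{lem:zero} to $F$ with $H=O(D/K)$, noting that $H/d_i=O(T_i/K)$.
\end{proof}

\begin{lemma}\label{lem:nochain}
Assume $\mathsf{E}(S)$. There is a computable function $K(N)\ge1$ such that no $(N,K(N))$-chain has length $m$.
\end{lemma}
\begin{proof}
Let $B_0$ be the function given by $\mathsf{E}(S)$. By recursion on $r$, we compute $K(r,N)$ such that no $(N,K(r,N))$-chain of length $m$ has at most $r$ variables in total. We can then take $K(N)=K(mN,N)$. If $r<m$, some $P_i$ is constant, and $K(r,N)=N+1$ suffices.

For the recursive step, let $C\ge N$ be as in Lemma~\ref{lem:relation}, and let $L\ge C$ be an integer to be fixed below. Consider an $(N,K)$-chain of length $m$ with at most $r$ variables, where $K\ge\max\{C,(C+1)B_0(L)\}$. Lemma~\ref{lem:relation} gives a member $(P,x,T)$, in $n$ variables say, and a polynomial $G$ with $G(x)=0$ and
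\[
T/(1+h(G))\ge K/(C+1)\ge B_0(L).
\]
So $(G,x,T)$ is not an $L$-approximation, and only (A2) can fail. Hence $h(x^\lambda)<T/L$ for some non-zero $\lambda\in[-2C,2C]^n$. Dividing $\lambda$ by the greatest common divisor of its entries, we may assume that it is primitive.

Extend $\lambda$ to a basis $\lambda_1,\ldots,\lambda_{n-1},\lambda$ of $\Z^n$, and put $x'_j=x^{\lambda_j}$ for $j<n$. There are only finitely many possible $\lambda$. We can therefore compute $N'\ge2N$ from $N$ alone such that $h(x'_j)\le N'T$, and such that the exponents of $P$ have coordinates in $[-N',N']$ in the new basis. Write $P$ in the new variables and substitute the number $x^\lambda$ for the last one. This gives $P'$ in $n-1$ variables with $P'(x')=P(x)$.

In each term, a factor of height at most $N'T/L$ has moved from the monomial to the coefficient. If $L\ge4NN'$, then (A2) and (A3) persist with $2N$ in place of $N$; in particular, distinct monomials remain distinct. Thus $(P',x',T)$ is an $N'$-approximation, and
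\[
1+h(P')\le T/K+N'T/L .
\]
Put $K'=K(r-1,N')$. Fix $L\ge\max\{C,4NN',2N'K'\}$, and require also that $K\ge2K'$. Replacing $(P,x,T)$ by $(P',x',T)$ yields an $(N',K')$-chain of length $m$ with at most $r-1$ variables, a contradiction.
\end{proof}

\subsection{Computability of the bound}

The next lemma is the only source of non-uniformity in this paper.

\begin{lemma}\label{lem:EI}
$\mathsf{E}(S)$ implies $\mathsf{I}(S,v)$ for every place $v$.
\end{lemma}
\begin{proof}
Let $j$ be the largest integer such that $(N,K(N))$-chains of length $j$ exist for infinitely many $N$. We have $0\le j<m$ by Lemma~\ref{lem:nochain}. Choose $N_0$ such that for $N\ge N_0$ there is no $(N,K(N))$-chain of length $j+1$. The integers $j$ and $N_0$ are built into the following algorithm.

Given $N$, search for $N'\ge\max(N,N_0)$ together with an $(N',K(N'))$-chain of length $j$. Such a chain exists. It is a finite object, and it can be recognised, since each defining condition compares a rational number with $e^q$ for a rational $q$. Let $T^*$ be its last scale $T_j$, with $T^*=1$ if $j=0$. Output $B(N)=K(N')T^*$.

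An $N$-approximation of quality at least $B(N)$ would be an $N'$-approximation of quality at least $K(N')$, with $T\ge K(N')T^*$. It would extend the chain to length $j+1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:IE}
For a prime $p\notin S$, $\mathsf{I}(S,p)$ implies $\mathsf{E}(S\cup\{p\})$.
\end{lemma}
\begin{proof}
Let $B$ be the function given by $\mathsf{I}(S,p)$. Given $N$, put $r=(2N+1)^N$, $L_0=r+N^3$, $g(L)=2L+2B(2L)$, and $K=g^{r+1}(L_0)$. Suppose that $(P,x,T)$ is an exact $N$-approximation over $S\cup\{p\}$ of quality at least $K$.

Divide $P(x)=0$ by a monomial of least $p$-adic valuation. This gives an equation $\sum_ic_ip^{n_i}u_i=0$ with at most $r$ terms, where $u_i\in\Gamma_S$, $h(u_i)\le2N^3T$, and $\min_in_i=0$. Apply the Gap Lemma to the numbers $n_i\log p$. Let $J\ne\emptyset$ index the small ones, and put
\[
P'=\sum_{i\in J}c_ip^{n_i}X_i,\qquad x'=(u_i)_{i\in J}.
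\]
We have $|u_i|_p=1$, and the equation gives $|P'(x')|_p\le e^{T/K-T/L}\le e^{-T/(2L)}$. For distinct $i,i'\in J$,
\[
h(u_i/u_{i'})\ge T/N-T/g(L)\ge T/(2N).
\]
Thus $(P',x',T)$ is a $2L$-approximation over $S$ at $p$. Since $1+h(P')\le T/K+T/g(L)\le2T/g(L)$, its quality is at least $B(2L)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The assertion $\mathsf{E}(\emptyset)$ is trivial, because (A2) then forces $P$ to have a single term. Adding one prime at a time, Lemmas~\ref{lem:EI} and~\ref{lem:IE} give $\mathsf{E}(S)$, and Lemma~\ref{lem:EI} then gives $\mathsf{I}(S,v)$. Lemma~\ref{lem:EI} is used only $|S|+1$ times, so only finitely many constants are built in.
\end{proof}

\section{Handling linear inequalities}\label{sec:linear}

From now on, $S$ is the set of primes dividing $\alpha_1\cdots\alpha_k$, and $B$ is the function of Theorem~\ref{thm:bound} for $S$ and $v=\infty$. We first record what it says about equations.

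\begin{corollary}\label{cor:eq}
Given non-zero integers $c_1,\ldots,c_r$ with $r\ge2$, we can compute $M$ such that every solution of $\sum_ic_iu_i=0$ in $\Gamma_S$ has $h(u_i/u_j)\le M$ for some $i\ne j$.
\end{corollary}
\begin{proof}
We use induction on $r$. Normalise $u_1=1$, and let $T=\lceil\max_{i,j}h(u_i/u_j)\rceil$. We may assume that $T$ exceeds any given computable threshold. Apply the Gap Lemma to the numbers $h(u_i/u_j)$, with $L_0=r$ and with $g$ to be chosen. Since $g(L)\ge2L$, having a ratio of small height is an equivalence relation on the $u_i$. It has at least two classes.

Write the sum over each class as $cu$, with $u$ a member of the class. Then $c=0$ or $h(c)=O(1+T/g(L))$, with a computable implied constant. If some $c$ is non-zero, the non-zero class sums form an exact $L$-approximation. Its quality is at least $B(L)$ provided that $g$ grows fast enough and $T$ is large enough, and both requirements are computable. So all class sums vanish, and the induction hypothesis applies to any one of them.
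\end{proof}

Next we treat strict homogeneous systems. The argument extends the Pumping Lemma of~\cite{KLNOW}. Cones are also used in~\cite{nieuwveld} to group variables by size.

\begin{lemma}\label{lem:homog}
Let the bases be admissible. Given $\iota$ and an integer matrix $A$, we can decide whether some power point satisfies $Ay>0$.
\end{lemma}
\begin{proof}
We use induction on the number $l$ of variables, the case $l=0$ being trivial. Compute non-zero vectors $r_1,\ldots,r_q\in\N^l$ that generate the cone $\{y\ge0:Ay\ge0\}$. If $q=0$ there is no solution. Otherwise, let $R$ be the largest entry of these vectors.

Call a generator $r$ \emph{simple} if the variables in its support $J$ have pairwise distinct bases. For such an $r$, let $\Sigma_r$ be the condition
\[
\exists x\in\R^J\colon A(x,y')>0
\]
on the remaining variables $y'=(y_j)_{j\notin J}$. By Fourier--Motzkin elimination, $\Sigma_r$ is again a finite system of strict homogeneous inequalities. We claim that a power point satisfies $Ay>0$ if and only if one of the following holds.
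\begin{enumerate}
\item[(i)] There is such a point in which two variables of the same base have ratio in $[1,qR]$.
\item[(ii)] For some simple generator $r$, a power point satisfies $\Sigma_r$.
\end{enumerate}
In (i) there are finitely many possible ratios, and each eliminates a variable. So both conditions are decidable by induction.

Let $y$ be a solution. Write $y=\sum_ic_ir_i$ with $c_i\ge0$, and choose $i$ with $c_i$ maximal. For $j$ in the support of $r_i$ we have $c_i\le y_j\le qRc_i$. If $r_i$ is not simple, this gives (i). If $r_i$ is simple, then $y$ itself witnesses (ii).

Conversely, suppose that (ii) holds, with $A(x,y')>0$. Apply Lemma~\ref{lem:kronecker} to a vector whose coordinate $\iota(j)$ is the $j$th entry of $r$ for each $j\in J$; this is possible because $r$ is simple. We find arbitrarily large $\rho$ and powers $a_j\in\alpha_{\iota(j)}^\N$ such that the ratios
\[
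t_{\iota(j)}:=(x+\rho r)_j/a_j\qquad(j\in J)
\]
are as close to $1$ as we wish. Put $t_i=1$ for the other bases, and let $y^*=((a_j)_{j\in J},y')$. This is a power point. Since $Ar\ge0$,
\[
A(t\circ y^*)=A(x,t\circ y')+\rho Ar\ge A(x,t\circ y')>0
\]
once $t$ is close enough to $(1,\ldots,1)$. Fix such $t$ and $y^*$, and use Lemma~\ref{lem:kronecker} again to choose a vector of powers $a'$ with $a'/t\in\U_\eps$. For small $\eps$, the power point $a'\circ y^*$ is a positive multiple of a point arbitrarily close to $t\circ y^*$. It therefore satisfies $Ay>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pa}]
By Lemma~\ref{lem:reduce} it suffices to decide Problem~\ref{prob:linear}. Replacing each $\alpha_i$ by $\alpha_i^D$ changes neither $S$ nor admissibility, so we take $D=1$. We use induction on the number of variables, evaluating directly any constraint that has none.

Write each inequality as $\ell(y)>b$, with $\ell$ a linear form over $\Z$. If $b<0$, split it into the cases $\ell(y)=b+1,\ldots,\ell(y)=0$ and $\ell(y)>0$. We may thus assume that $b\ge0$ in every inequality.

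Suppose that the system contains an equation. If it has only one non-zero term, there is no solution. Otherwise apply Corollary~\ref{cor:eq}, treating a non-zero constant as a term with $u_i=1$. Two of the powers involved have a ratio of bounded height. Admissible bases are pairwise multiplicatively independent. So by~\eqref{eq:indep}, either some variable is computably bounded, or two variables of the same base have a computably bounded ratio. In each of finitely many cases we can eliminate a variable.

If there is no equation, the system has the form $Ay>\mathbf b$ with $\mathbf b\ge0$. Any solution satisfies $Ay>0$. Conversely, let $y$ be a power point with $Ay>0$, and choose a vector of powers $a\in\U_\eps$. For small $\eps$, the point $a\circ y$ has non-negative exponents and satisfies $A(a\circ y)>\mathbf b$. So Lemma~\ref{lem:homog} decides the system.
\end{proof}

\section{Handling polynomial inequalities}\label{sec:poly}

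In this section the bases are multiplicatively independent, and $\Phi$ is an instance of Problem~\ref{prob:poly} with $l\ge1$ variables. The following lemma does not use admissibility.

\begin{lemma}[Escape Lemma]\label{lem:escape}
We can compute a finite set $W\subseteq\Z^l\setminus\{0\}$ and a bound $M$ such that every power point $y$ satisfying $\Phi$ with $\max_j|\log y_j|>M$ escapes along some $w\in W$.
\end{lemma}
\begin{proof}
For $\mu\in\Z^l$ and $z\in\R^l$, put $\langle\mu,z\rangle_i=\sum_{\iota(j)=i}\mu_jz_j$ and $\langle\mu,z\rangle=\sum_i\langle\mu,z\rangle_i$. Let $\mathcal L$ consist of the linear forms
\[
z_j,\qquad\langle\mu-\mu',z\rangle_i,\qquad\langle\mu-\mu',z\rangle,
\]
where $\mu,\mu'$ range over the exponents of the monomials in $\Phi$. These forms have integer coefficients. For every pattern of signs that they take at a non-zero real vector, compute an integer vector with the same pattern. Let $W$ be the set of these vectors.

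Let $y$ be a power point satisfying $\Phi$. Put $z=(\log y_j)_j$ and $T=\lceil\max_j|z_j|\rceil$. Apply the Gap Lemma with $L_0=2$ to the numbers $|\ell(z)|$ for $\ell\in\mathcal L$, and call the forms small or large accordingly.

All implied constants below are computable from $\Phi$. We will require $g(L)$ and $T$ to exceed certain computable functions of $L$. We first choose $g$ to meet these requirements. This bounds $L$, and we then choose $M$ so that $T$ meets them too.

\emph{Choice of direction.} Let $z'$ be the orthogonal projection of $z$ onto the common kernel of the small forms. Then $z-z'=O(T/g(L))$. So if $g(L)/L$ is large enough, each large form has the same sign at $z'$ as at $z$. Some coordinate form is large, so $z'\ne0$. Hence there is $w\in W$ at which all small forms vanish and all large forms have the same sign as at $z$.

It suffices to show that each polynomial $f$ in $\Phi$ has the same sign at $t^w\circ y$ as at $y$, for all $t\in\U_\eps$ and some $\eps>0$.

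\emph{Grouping the terms.} Group the monomials $y^\mu$ of $f$ according to $\nn=(\langle\mu,w\rangle_i)_{i=1}^k\in\Z^k$. Choose an exponent $\mu_\nn$ in each group and put $u_\nn=y^{\mu_\nn}$. Then
\[
f(t^w\circ y)=\sum_\nn c_\nn u_\nn t^\nn,
\]
where the rational numbers $c_\nn$ do not depend on $t$. Clearly $h(u_\nn)=O(T)$.

The number $y^{\mu-\mu'}$ is a product of powers of the bases, in which $\alpha_i$ has exponent $\langle\mu-\mu',z\rangle_i/\log\alpha_i$. If $\mu,\mu'$ lie in the same group, all the forms $\langle\mu-\mu',\cdot\rangle_i$ vanish at $w$ and so are small. If they lie in different groups, one of these forms is large. Using~\eqref{eq:indep}, we obtain a computable $c>0$ such that
\begin{equation}\label{eq:groups}
h(c_\nn)=O(1+T/g(L))\ \text{ if }c_\nn\ne0,\qquad h(u_\nn/u_{\nn'})\ge cT/L\ \text{ if }\nn\ne\nn'.
\end{equation}

\emph{Comparing signs.} If all $c_\nn$ vanish, then $f(t^w\circ y)=0$ for every $t$, including $t=(1,\ldots,1)$, and we are done. Otherwise, let $\delta$ be the largest coordinate sum of an $\nn$ with $c_\nn\ne0$. Let $E$ be the set of such $\nn$ with coordinate sum $\delta$, and put
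\[
\theta=\sum_{\nn\in E}c_\nn u_\nn,\qquad u=\max_{\nn\in E}u_\nn .
\]
By~\eqref{eq:groups}, the triple $\bigl(\sum_{\nn\in E}c_\nn X_\nn,\,(u_\nn)_{\nn\in E},\,T\bigr)$ meets all conditions of Definition~\ref{def:approx} except possibly (A3), for some $N\ge4L$ computable from $L$ and $\Phi$. Its quality is at least $B(N)$ when $g(L)$ and $T$ are large enough. By Theorem~\ref{thm:bound}, (A3) fails, so
\[
|\theta|>e^{-T/(4L)}u .
\]

Now let $\nn\in E$, and let $\nn'\notin E$ satisfy $c_{\nn'}\ne0$. The form $\langle\mu_\nn-\mu_{\nn'},\cdot\rangle$ is positive at $w$. It is therefore large, and positive at $z$. This gives $u_{\nn'}<e^{-T/L}u$. Hence, for $g(L)$ and $T$ large enough,
\[
|f(y)-\theta|\le e^{O(1+T/g(L))-T/L}u\le e^{-T/(2L)}u<|\theta| .
\]
So $f(y)$ has the sign of $\theta$. On the other hand, $f(t^w\circ y)/t_1^\delta$ tends to $\theta$ uniformly for $t\in\U_\eps$ as $\eps\to0$. The two signs therefore agree for small $\eps$.
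\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemma~\ref{lem:reduce} it suffices to decide Problem~\ref{prob:poly}. We use induction on $l$, the case $l=0$ being trivial. Compute $W$ and $M$ by the Escape Lemma. For $w\in W$, let $\Psi_w(y)$ say that $t^w\circ y$ escapes along $w$ for some $t\in\R_{>0}^k$. This is a formula of the ordered real field, so we can compute a quantifier-free equivalent.

We claim that a power point satisfies $\Phi$ if and only if one with $\max_j|\log y_j|\le M$ does, or a power point satisfies some $\Psi_w$. The forward implication is the Escape Lemma. For the converse, let $y$ be a power point such that $t^w\circ y$ escapes along $w$ with parameter $\eps$. By Lemma~\ref{lem:kronecker} there is a vector of powers $a$ with $a/t\in\U_\eps$. Then
\[
a^w\circ y=(a/t)^w\circ(t^w\circ y)
\]
is a power point that satisfies $\Phi$. This proves the claim.

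The bounded power points can be checked one by one. To decide $\Psi_w$, choose $j$ with $w_j\ne0$. The condition $\Psi_w$ is invariant under $y\mapsto t^w\circ y$. Taking $t_{\iota(j)}\in\alpha_{\iota(j)}^\Z$ and the other $t_i$ equal to $1$, we may assume that $y_j=\alpha_{\iota(j)}^n$ with $0\le n<|w_j|$. This leaves finitely many instances in $l-1$ variables.
\end{proof}

In both decision procedures, admissibility is used only to lift a solution of a reduced system to a solution of the original one. Their negative answers are therefore correct even for inadmissible bases, provided that these are pairwise independent in Theorem~\ref{thm:pa} and jointly independent in Theorem~\ref{thm:real}.

\section{Admissible bases}\label{sec:scope}

Let $\mathbb L$ be the $\Q$-vector space of complex logarithms of non-zero algebraic numbers. We use the following theorem of Emsalem and Waldschmidt~\cite[Theorem 11.5]{waldschmidt}: \emph{if $V$ is a complex subspace of $\mathbb C^d$ with $V\cap\Q^d=\{0\}$, then $\dim_\Q(V\cap\mathbb L^d)\le d(d-1)$.}

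\begin{lemma}\label{lem:exceptions}
Let $\alpha_1,\ldots,\alpha_d$ be admissible. Call an integer $\beta>1$ \emph{exceptional} if $\alpha_1,\ldots,\alpha_d,\beta$ is not admissible. Modulo the $\Q$-span of the $\log\alpha_i$, the logarithms of the exceptional integers span a space of dimension at most $(d-1)^2$.
\end{lemma}
\begin{proof}
Put $\phi(z)=\sum_iz_i/\log\alpha_i$. By admissibility, $\ker\phi$ contains no non-zero rational vector. Hence the $\Q$-space $\widetilde V=\{z\in\mathbb L^d:\phi(z)\in\Q\}$ has dimension at most $d(d-1)+1$.

The space $\widetilde V$ contains the $d$ vectors $(\log\alpha_i)\mathbf e_i$, where the $\mathbf e_i$ are the standard basis vectors. If $\beta$ is exceptional, then $1/\log\beta=\phi(r)$ for some non-zero $r\in\Q^d$, so $\widetilde V$ also contains $(\log\beta)r$. Take $q$ exceptional integers whose logarithms are independent modulo the $\log\alpha_i$. Inspecting each coordinate shows that the resulting $d+q$ vectors are linearly independent over $\Q$. Thus $q\le d(d-1)+1-d=(d-1)^2$.
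\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scope}]
Part (b) is immediate from Lemma~\ref{lem:exceptions}.

For (a), consider a tuple that is not both admissible and multiplicatively independent. Let $\alpha_1,\ldots,\alpha_d$ be its longest prefix with both properties, so that $1\le d<k$. By Lemma~\ref{lem:exceptions}, $\log\alpha_{d+1}$ lies in a $\Q$-space of dimension at most $k^2$ that depends only on this prefix. An integer whose logarithm lies in that space is determined by its valuations at a fixed set of at most $k^2$ primes. So there are at most $(1+\log_2X)^{k^2}$ choices for $\alpha_{d+1}$. Summing over $d$ and the other entries gives the bound.

For (c), note first that if $\gamma=\alpha^n$ then $\alpha^\N=\bigcup_{c<n}\alpha^c\gamma^\N$. We may therefore replace each class of pairwise dependent bases by a common power, and assume that the bases are pairwise independent. It remains to show that they are admissible; this observation also appears in~\cite{MSO}.

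In the first case, let $\gamma_1,\ldots,\gamma_\rho$, with $\rho\le2$, be a basis of the group generated by the $\alpha_i$. In the second case, let them be the primes in $S$. No non-zero homogeneous polynomial over $\Q$ vanishes at $(\log\gamma_1,\ldots,\log\gamma_\rho)$. This follows from the Gelfond--Schneider theorem in the first case and from Schanuel's conjecture in the second.

Write $\log\alpha_i=\ell_i(\log\gamma_1,\ldots,\log\gamma_\rho)$, where the $\ell_i$ are pairwise non-proportional linear forms over $\Q$. A rational relation $\sum_ir_i/\log\alpha_i=0$ then gives the polynomial identity $\sum_ir_i\prod_{j\ne i}\ell_j=0$. Reducing it modulo $\ell_i$ shows that $r_i=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{MSO} V. Berth\'e, T. Karimov, J. Nieuwveld, J. Ouaknine, M. Vahanwala, and J. Worrell. On the decidability of monadic second-order logic with arithmetic predicates. \emph{LICS}, 2024.
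\bibitem{bombieri} E. Bombieri. On the Thue--Siegel--Dyson theorem. \emph{Acta Math.} 148, 1982.
\bibitem{BG} E. Bombieri and W. Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.
\bibitem{buchi} J. R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.} 6, 1960.
\bibitem{vdD} L. van den Dries. The field of reals with a predicate for the powers of two. \emph{Manuscripta Math.} 54, 1985.
\bibitem{evertse} J.-H. Evertse. On sums of $S$-units and linear recurrences. \emph{Compositio Math.} 53, 1984.
\bibitem{faltings} G. Faltings. Diophantine approximation on abelian varieties. \emph{Ann. of Math.} 133, 1991.
\bibitem{GM} J. Gallego-Hern\'andez and A. Mansutti. On the existential theory of the reals enriched with integer powers of a computable number. \emph{STACS}, 2025.
\bibitem{HW} G. H. Hardy and E. M. Wright. \emph{An Introduction to the Theory of Numbers}, 5th edition. Oxford University Press, 1979.
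\bibitem{hieronymi} P. Hieronymi. Defining the set of integers in expansions of the real field by a closed discrete set. \emph{Proc. Amer. Math. Soc.} 138, 2010.
\bibitem{HRW} P. Hieronymi, M. Reitmeir, and X. Wang. Axiomatizations of Presburger arithmetic with predicates for powers. arXiv:2602.19602, 2026.
\bibitem{HS} P. Hieronymi and C. Schulz. A strong version of Cobham's theorem. \emph{STOC}, 2022.
\bibitem{KLNOW} T. Karimov, F. Luca, J. Nieuwveld, J. Ouaknine, and J. Worrell. On the decidability of Presburger arithmetic expanded with powers. \emph{SODA}, 2025. arXiv:2407.05191.
\bibitem{nieuwveld} J. Nieuwveld. On existential B\"uchi arithmetic in two coprime bases. arXiv:2608.24410, 2026.
\bibitem{vdPS} A. J. van der Poorten and H. P. Schlickewei. Additive relations in fields. \emph{J. Austral. Math. Soc. Ser. A} 51, 1991.
\bibitem{RV} M. Ru and P. Vojta. Schmidt's subspace theorem with moving targets. \emph{Invent. Math.} 127, 1997.
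\bibitem{semenov} A. L. Sem\"enov. On certain extensions of the arithmetic of addition of natural numbers. \emph{Math. USSR Izv.} 15, 1980.
\bibitem{vojta} P. Vojta. Integral points on subvarieties of semiabelian varieties, I. \emph{Invent. Math.} 126, 1996.
\bibitem{waldschmidt} M. Waldschmidt. \emph{Diophantine Approximation on Linear Algebraic Groups}. Springer, 2000.
\end{thebibliography}

\end{document}
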